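\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Det}{\mathrm{det}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Multiplication of quasiinvariants\\[1mm] and \pmb{$m$}-harmonic polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The $m$-harmonic polynomials of a finite Coxeter group inherit a multiplication from the ring of quasiinvariants. We determine it for every group once the multiplicities reach an explicit bound. The result is the apolar algebra of a polynomial built from determinants and quadratic forms. In the opposite limit of fixed $m$ and large symmetric groups, the multiplication reduces to that of certain rational functions, and the generators are counted by a generalisation of the Donaldson--Thomas invariants of the quiver with $2m+1$ loops.
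\end{abstract}

\section{Introduction}

Let $G$ be a finite Coxeter group acting in a Euclidean space $V$. Denote its reflections by $s_\alpha$, where $\alpha$ runs over a set $A$ of normals to the mirrors, and put $N=|A|$. Fix non-negative integers $m_\alpha$ which agree on conjugate reflections. A complex polynomial $q$ on $V$ is an {\it $m$-quasiinvariant} if $q(x)-q(s_\alpha x)$ is divisible by $(\alpha,x)^{2m_\alpha+1}$ for all $\alpha\in A$. Such polynomials form a graded ring $Q_m$ containing the ring of invariants $S^G$. Chalykh and Veselov \cite{CV} discovered it as the ring of quantum integrals ${\cal L}_q$ of the Calogero--Moser problem with integer coupling.

Let $I_m\subset Q_m$ be the ideal generated by the invariants without constant term, and let
$$
R_m=Q_m/I_m,\qquad w_m=\prod_{\alpha\in A}(\alpha,x)^{2m_\alpha+1}.
$$
Feigin and Veselov \cite{FV} introduced the space $H_m$ of {\it $m$-harmonic polynomials}, which are those annihilated by the integrals ${\cal L}_\sigma$ for all invariants $\sigma$ without constant term. They conjectured that $q\mapsto{\cal L}_q w_m$ identifies $R_m$ with $H_m$. This was proved by Etingof and Ginzburg \cite{EG}, who also showed that $Q_m$ is free over $S^G$ and Gorenstein (see also \cite{BEG}). The degrees and the action of $G$ were found by Felder and Veselov \cite{FeV}.

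The paper \cite{FV} ends by asking what multiplication $H_m$ acquires in this way. For $m=0$ and a Weyl group one obtains the cohomology ring of the flag variety. For general $m$ Berest, Liu and Ramadoss \cite{BLR} realised $R_m$ as the even cohomology ring of their quasi-flag manifolds. Explicit calculations are available for the dihedral groups (see \cite{F}, and \cite[Section 5]{FV} together with the earlier work quoted there) and for some isotypic components of the symmetric groups \cite{BM,T}. To our knowledge the algebra $R_m$ has not been described in higher rank.

We answer the question for all groups when $m$ is large. For a polynomial $F$, not necessarily homogeneous, the {\it apolar algebra} $\Ap(F)$ is the algebra of differential operators with constant coefficients modulo those which annihilate $F$. Since $R_m$ is a tensor product over the irreducible factors of $G$, we may assume that $G$ is irreducible. Define $F_G$ by the following table.
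$$
\begin{array}{l|l}
G&F_G\\ \hline
A_1&z\\
I_2(p)&q\\
A_n\ (n\ge2),\ E_n&\Det_n+q\\
B_n\ (n\ge3)&\Det_n+z\cdot F_{A_{n-1}}+q\\
D_4&\Det_4+\Det_3+\Det_3+\Det_3+q\\
D_n\ (n\ge5)&\Det_n+\Det_{n-1}+q\\
F_4&\Det_4+\Det_2\cdot\Det_2+q\\
H_n\ (n=3,4)&\Det_n+\Det_n+q
\end{array}
$$
Here $z$ is a variable, $\Det_d$ is the determinant of a generic $d\times d$ matrix, and different summands and factors depend on disjoint sets of variables. The term $q$ is a non-degenerate quadratic form in as many variables as are needed to make $\dim\Ap(F_G)=|G|$. For $A_n$ and $E_n$ their number is $|G|-\binom{2n}{n}$.

\begin{theorem}\label{main}
Let $G$ be an irreducible finite Coxeter group with $N$ reflections.

{\rm(a)} If $m_\alpha\ge N-2$ for all $\alpha$, then $R_m\cong\Ap(F_G)$.

{\rm(b)} For arbitrary $m$ the eigenvalues of $\sum_{\alpha}(1-s_\alpha)$ define an increasing algebra filtration on $R_m$, whose associated graded algebra is $\Ap(F_G)$.
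\end{theorem}

The generators constructed in the proof are homogeneous, with the degrees given in \cite{FeV}. Thus for large $m$ only the grading depends on $m$. The determinants correspond to the representations in which all reflections of $G$ act as reflections.

\begin{corollary}\label{gens}
If $G$ is irreducible of rank $n\ge2$ and all $m_\alpha\ge N-2$, then the minimal number of generators of the algebra $Q_m$ is $n$ plus the number of variables of $F_G$. In the types $A_n$ and $E_n$ it equals $|G|-\binom{2n}{n}+n^2+n$.
\end{corollary}

The picture is quite different when $m$ is fixed and the group grows. Let $G=S_n$. For a partition $\mu$ of $k$ put $\mu[n]=(n-k,\mu_1,\mu_2,\ldots)$. Let $c(\mu)$ be the sum of the contents $j-i$ of the boxes $(i,j)$ of $\mu$, and let $s_\mu$ be the Schur function. Define Laurent series $g_\mu(t)=\sum_d g_{\mu,d}\,t^d$ by
\begin{multline}\label{pleth}
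\sum_\mu t^{-m\left(\binom{|\mu|}{2}+c(\mu)\right)}s_\mu(1,t,t^2,\ldots)\,s_\mu(X_1,X_2,\ldots)\\
=\exp\sum_{r\ge1}\frac1r\sum_{\mu\ne\emptyset}g_\mu(t^r)\,s_\mu(X_1^r,X_2^r,\ldots).
\end{multline}
Write $Q_m^+$ for the ideal of quasiinvariants without constant term.

\begin{theorem}\label{stable}
Fix $m\ge1$, a partition $\mu$ of $k\ge1$ and an integer $d$. For all sufficiently large $n$, the representation $\mu[n]$ of $S_n$ occurs exactly $g_{\mu,d}$ times in degree $k(mn+1)+d$ of the space of generators $Q_m^+/(Q_m^+)^2$.
\end{theorem}

The multiplication itself in this range is given by Proposition \ref{symbol} below. With a single variable $X_1$, the left-hand side of (\ref{pleth}) is the Kontsevich--Soibelman series of the quiver with one vertex and $2m+1$ loops. Hence $(1-t)g_{(k)}(t)$ is the quantised Donaldson--Thomas invariant of this quiver in dimension $k$, with quantum parameter $t^{-1}$ \cite{KS,R}.

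\section{Isotypic components of quasiinvariants}

All representations below are complex. Recall that the representations of $G$ are self-dual. Let $\eps$ be the sign character. For a reflection $s$ put $p_s=(1-s)/2$, and for an irreducible representation $U$ put
$$
\rho_s(U)=\frac{\rk(p_s|_U)}{\dim U}.
$$
If $C$ is a conjugacy class of reflections and $s\in C$, then $\sum_{s'\in C}(1-s')$ acts on $U$ by the scalar $\xi_C(U)=2|C|\rho_s(U)$. This is a rational algebraic integer, hence an integer. Let $m_C$ be the multiplicity of the class and put
$$
\xi(U)=\sum_C\xi_C(U),\qquad \xi_m(U)=\sum_C m_C\,\xi_C(U).
$$
Note that $\xi(U)+\xi(U\otimes\eps)=2N$. We write $R(U)$ for the $U$-isotypic component of $R_m$.

We use two known results.
\begin{itemize}
\item \cite{EG} The module $Q_m$ is free over $S^G$, and $R_m$ is the regular representation of $G$. Its top degree is ${\cal N}=\sum(2m_\alpha+1)$, and this degree is spanned by $w_m$. If $\theta:R_m\to\C$ is the coefficient of $w_m$, then the form $\theta(ab)$ is non-degenerate. As a graded $G$-module $R_m$ is dual to $H_m$.
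\item \cite{FeV} There is a permutation $U\mapsto U'$ of the irreducible representations, depending on $m$, such that the graded multiplicity of $U$ in $H_m$ is $t^{\xi_m(U)}$ times that of $U'$ in $H_0$. It fixes the trivial representation, and for symmetric groups it is the identity.
\end{itemize}
In particular $R(U)$ is paired with $R(U\otimes\eps)$, and for nontrivial $U$ every nonzero homogeneous quasiinvariant $a$ of type $U$ satisfies
\begin{equation}\label{low}
\deg a\ge\xi_m(U)+1.
\end{equation}

For a representation $U$ of dimension $d$ consider the free $S^G$-module $M(U)=(Q_m\otimes U)^G$ of rank $d$. If $U$ is irreducible, the $d^2$ coordinates of the elements of a basis of $M(U)$ give a basis of $R(U)$. The next two lemmas adapt a classical argument for $m=0$ (see \cite{OS}).

\begin{lemma}\label{det}
Homogeneous elements $f_1,\ldots,f_d\in M(U)$ form a basis if and only if $\det(f_1,\ldots,f_d)$ is a nonzero constant multiple of
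$$
D_U=\prod_{\alpha\in A}(\alpha,x)^{(2m_\alpha+1)\rk(p_{s_\alpha}|_U)}.
$$
\end{lemma}

\begin{proof}
For $f\in M(U)$ the vector $(1-s_\alpha)f(x)=f(x)-f(s_\alpha x)$ is divisible by $(\alpha,x)^{2m_\alpha+1}$. So every such determinant is divisible by $D_U$. For a basis the determinant is nonzero by Galois descent, and therefore the sum $\Sigma(U)$ of the degrees of a homogeneous basis is at least $\deg D_U$. The duality gives
$$
\Sigma(U)+\Sigma(U\otimes\eps)={\cal N}d=\deg D_U+\deg D_{U\otimes\eps}.
$$
Hence $\Sigma(U)=\deg D_U$, and the determinant of a basis is proportional to $D_U$. Any other collection with this property differs from a basis by a matrix over $S^G$ with nonzero constant determinant.
\end{proof}

\begin{lemma}\label{prod}
Let $\{f_i\}$ and $\{h_j\}$ be homogeneous bases of $M(U)$ and $M(W)$.

{\rm(a)} If $\rk(p_s|_U)\le1$ for all reflections $s$, then the elements $f_{i_1}\wedge\ldots\wedge f_{i_k}$ with $i_1<\ldots<i_k$ form a basis of $M(\Lambda^kU)$.

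{\rm(b)} If every reflection acts trivially on $U$ or on $W$, then the elements $f_i\otimes h_j$ form a basis of $M(U\otimes W)$.
\end{lemma}

\begin{proof}
Up to nonzero constants, the two determinants are $D_U^{\binom{d-1}{k-1}}=D_{\Lambda^kU}$ and $D_U^{\dim W}D_W^{\dim U}=D_{U\otimes W}$.
\end{proof}

\section{Additive triples of representations}

In this section and the next $G$ is irreducible. If $\theta(abc)\ne0$ for elements of the irreducible types $U_1,U_2,U_3$, then $U_1\otimes U_2\otimes U_3$ contains $\eps$. We call a triple with the latter property {\it admissible}. We call it {\it additive} if moreover
$$
\xi(U_1)+\xi(U_2)+\xi(U_3)=2N.
$$
Let $p_s^{(i)}$ denote $p_s$ acting in the $i$-th factor.

\begin{lemma}\label{defect}
For an admissible triple all the integers $e_C=\sum_i\xi_C(U_i)-2|C|$ are non-negative. For an additive triple they vanish, and
\begin{equation}\label{tight}
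\sum_i\rho_s(U_i)=1,\qquad \big(p_s^{(1)}+p_s^{(2)}+p_s^{(3)}\big)u=u
\end{equation}
for every reflection $s$ and every antiinvariant $u\in U_1\otimes U_2\otimes U_3$.
\end{lemma}

\begin{proof}
With respect to an invariant Hermitian form, $\Pi_s=\sum_ip_s^{(i)}$ is self-adjoint with eigenvalues among $0,1,2,3$, and $s$ acts as $(-1)^{\Pi_s}$. An antiinvariant $u$ therefore involves only the eigenvalues $1$ and $3$. Thus
$$
e_C\,(u,u)=2\sum_{s\in C}\big((\Pi_s-1)u,u\big)\ge0,
$$
with equality only if $\Pi_su=u$ for all $s\in C$. Additivity means that $\sum_Ce_C=0$.
\end{proof}

There are two natural sources of additive triples.

First, let $\cU$ be the set of irreducible representations $U$ of dimension $d\ge3$ in which every reflection of $G$ acts as a reflection. The representations $\Lambda^kU$ with $U\in\cU$ and $0<k<d$ are irreducible and pairwise non-isomorphic (Steinberg's theorem and its extension in \cite{Hu}). We have $\Lambda^kU\otimes\eps\cong\Lambda^{d-k}U$ and $\rho_s(\Lambda^kU)=k/d$. Also $p_s$ acts on $\Lambda^kU$ as the derivation induced by $p_s|_U$.

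The set $\cU$ is read from the character tables \cite{GP} by the condition $\chi(s)=\chi(1)-2$. It is empty in rank at most two. In higher rank it consists of $V$ and the following:
\begin{itemize}
\item for $H_3$ and $H_4$, the Galois conjugate of $V$;
\item for $D_n$ with $n\ge5$, the standard representation of the quotient $S_n$;
\item for $D_4$, the standard representations of its three quotients $S_4$.
\end{itemize}

Second, suppose that $G$ has two classes of reflections. Its Coxeter graph then has exactly one edge with an even label. Erasing this edge gives a quotient $G_1\times G_2$ of $G$, the largest one in which the two classes commute with each other. It is $A_{n-1}\times A_1$ for $B_n$, $A_2\times A_2$ for $F_4$, and $A_1\times A_1$ for $I_2(2p)$.

None of the above $\Lambda^kU$ factors through $G_1\times G_2$. Indeed, $\mathfrak{gl}(U)$ acts faithfully on $\Lambda^kU$, so $U$ would factor as well. It would then be a tensor product of representations of $G_1$ and $G_2$, and $\rk p_s=1$ for both classes would force $d=1$.

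\begin{proposition}\label{class}
Let $U_1,U_2,U_3$ be an additive triple of nontrivial irreducible representations. Then one of the following holds.

{\rm(i)} $U_i\cong\Lambda^{a_i}U$ for some $U\in\cU$ and positive $a_i$ with $a_1+a_2+a_3=\dim U$. In this case the antiinvariant in $U_1\otimes U_2\otimes U_3$ is unique up to a factor.

{\rm(ii)} $G$ has two classes of reflections and all $U_i$ factor through $G_1\times G_2$.
\end{proposition}

The proof uses the Lie algebra generated by the reflections, which was studied in detail by Marin \cite{M}. We do not need his decomposition of it. Instead we use the following classification (see \cite[Section 1.3]{D} or \cite{S}).

\medskip\noindent
{\it Let $h$ be a semisimple element of a simple Lie algebra $\mathfrak s$. Suppose that on an irreducible module $M$ it has exactly two eigenvalues, differing by $1$. Then either $\mathfrak s$ has type $B$, $C$ or $D$ and the eigenvalues are $\pm\frac12$, or $\mathfrak s=\mathfrak{sl}(U)$, $h$ is the traceless part of a projector $P$ of $U$, and $M$ is an exterior power of $U$. In the latter case, if $1<\rk P<\dim U-1$, then $M$ is $U$ or $U^*$.}

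\medskip
\begin{proof}
Let $\g\subset\bigoplus_i\mathfrak{gl}(U_i)$ be the Lie algebra generated by the $p_s$. Each $U_i$ is an irreducible $\g$-module, so $\g$ is reductive. By (\ref{tight}) the semisimple algebra $\g'=[\g,\g]$ annihilates all antiinvariants. Consequently each simple ideal of $\g'$ acts nontrivially on at least two of the $U_i$.

We claim that each $p_s$ has a nonzero component in at most one simple ideal. Any two simple ideals act nontrivially on a common $U_i$, through different tensor factors of it. If $p_s$ had nonzero components in both, each component would have at least two eigenvalues on its factor, so $p_s$ would have at least three on $U_i$. This is impossible for a projector.

Since $s=\exp(\pi\sqrt{-1}\,p_s)$, the group $G$ acts on $\g$ by inner automorphisms. So the simple ideal attached to $p_s$, if there is one, depends only on the class of $s$. If there are two classes and they are not attached to a common ideal, then they commute and we have (ii). If there is one class and it is central in $\g$, then all $U_i$ equal $\eps$, contrary to (\ref{tight}). We may therefore assume that $\g'$ is simple and that the component $h_s\in\g'$ of every $p_s$ is nonzero. On $U_i$ we have $h_s=p_s-\rho_s(U_i)$.

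Suppose that $\g'$ acts trivially on one of the modules, say $U_1$. Then $U_2$ and $U_3$ are dual $\g'$-modules, so $\rho_s(U_2)+\rho_s(U_3)=1$. By (\ref{tight}) we get $\rho_s(U_1)=0$ for all $s$, although $U_1$ is nontrivial. Hence on every $U_i$ the element $h_s$ has exactly the two eigenvalues $-\rho_s(U_i)$ and $1-\rho_s(U_i)$.

In the types $B,C,D$ we would have $\sum_i\rho_s(U_i)=3/2$. So $\g'=\mathfrak{sl}(U)$ for a space $U$ of some dimension $d$, we have $U_i=\Lambda^{a_i}U$ with $0<a_i<d$, and $h_s$ is the traceless part of a projector $P_s$. If $1<\rk P_s<d-1$, then $d\ge4$ and each $U_i$ is $U$ or $U^*$. The centre of $SL(U)$ then acts on the triple product by a nontrivial character, which excludes invariants. If $\rk P_s=1$ then $\rho_s(U_i)=a_i/d$, and if $\rk P_s=d-1$ then $\rho_s(U_i)=1-a_i/d$.

Replacing $U$ by $U^*$ if necessary, assume that one $P_s$ has rank one. Then $\sum a_i=d$ by (\ref{tight}), so $d\ge3$. A projector of rank $d-1$ would now give $\sum_i\rho_s(U_i)=2$. Thus all $P_s$ have rank one.

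The reflection $\tilde s=1-2P_s$ of $U$ induces $s$ on each $\Lambda^{a_i}U$. If $(ss')^r=1$ is a Coxeter relation, then $(\tilde s\tilde s')^r$ acts trivially on $\Lambda^{a_1}U$ and is therefore a scalar. It fixes $\ker P_s\cap\ker P_{s'}\ne0$, so it is the identity. Hence the simple reflections $\tilde s$ define a representation of $G$ on $U$, with $\Lambda^{a_i}U\cong U_i$. It is irreducible because $\Lambda^{a_1}U$ is, so $U\in\cU$. Finally, an antiinvariant is an $\mathfrak{sl}(U)$-invariant of $\Lambda^{a_1}U\otimes\Lambda^{a_2}U\otimes\Lambda^{a_3}U$, and by Pieri's rule these form a line.
\end{proof}

\section{Multiplication for large multiplicities}

If $W\subset U_1\otimes U_2$, then the triple $U_1,U_2,W\otimes\eps$ is admissible, and Lemma~\ref{defect} gives $\xi(W)\le\xi(U_1)+\xi(U_2)$. So the eigenvalues $\xi$ define an algebra filtration. The associated graded algebra is the space $R_m$ with a new product: for $a\in R(U_1)$ and $b\in R(U_2)$, the element $a\circ b$ is the part of $ab$ lying in the components with $\xi=\xi(U_1)+\xi(U_2)$.

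Clearly $\theta(a\circ b)=\theta(ab)$. For isotypic $a,b,c$, the number $\theta(a\circ b\circ c)$ equals $\theta(abc)$ if their types form an additive triple, and is zero otherwise.

\begin{lemma}\label{same}
If all $m_\alpha\ge N-2$, then $ab=a\circ b$.
\end{lemma}

\begin{proof}
By non-degeneracy it suffices to show that the types $U_1,U_2,U_3$ of homogeneous isotypic elements with $\theta(abc)\ne0$ form an additive triple. This is clear if one type is trivial. Otherwise (\ref{low}) gives
$$
2\sum_\alpha m_\alpha+N=\deg(abc)\ge\sum_i\xi_m(U_i)+3=2\sum_\alpha m_\alpha+\sum_Cm_Ce_C+3.
$$
Thus $\sum m_Ce_C\le N-3$, and all the non-negative integers $e_C$ vanish.
\end{proof}

Both parts of Theorem \ref{main} now follow from the next statement and the list of the sets $\cU$.

\begin{proposition}\label{apolar}
For every $m$ the algebra $(R_m,\circ)$ is isomorphic to $\Ap(F_G)$, where $F_{A_1}=z$ and otherwise
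$$
F_G=\sum_{U\in\cU}\Det_{\dim U}+F_{G_1}F_{G_2}+q.
$$
The middle term is present only if $G$ has two classes of reflections.
\end{proposition}

\begin{proof}
All products in this proof are taken with respect to $\circ$. Let $z_j$ be generators of positive degree, and put
$$
F(Z)=\theta\Big(\exp\sum_jZ_jz_j\Big).
$$
For a polynomial $f$ we have $f(\partial)F=\theta\big(f(z)\exp\sum Z_jz_j\big)$. By non-degeneracy this vanishes exactly when $f(z)=0$. So the algebra is $\Ap(F)$, and we have to choose the generators and compute $F$. For $A_1$ we take $w_m$ and get $F=z$. Assume from now on that $G\ne A_1$.

Divide the irreducible representations other than $1$ and $\eps$ into disjoint families:
\begin{enumerate}
\item for each $U\in\cU$, the family of all $\Lambda^kU$ with $0<k<\dim U$;
\item if there are two classes, the representations of $G_1\times G_2$;
\item all the remaining representations.
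\end{enumerate}
Every family is stable under tensoring with $\eps$. By Proposition \ref{class}, if $a$ and $b$ belong to different families, then $\theta(a\circ b\circ c)=0$ for all $c$, so $a\circ b=0$. We choose generators in each family separately, and $F$ is then the sum of the contributions of the families. By duality $w_m$ is a product, so it needs no generator of its own.

{\it The third family.} By Proposition \ref{class}, here $a\circ b=\theta(ab)w_m$. We take a basis of the sum of these components as generators. They contribute a non-degenerate quadratic form.

{\it The family of $U\in\cU$.} Let $d=\dim U$, and let $x_{ij}\in R(U)$ be the $i$-th coordinate of the $j$-th element of a homogeneous basis of $M(U)$. By Lemma~\ref{prod}(a), the $k\times k$ minors of $(x_{ij})$ form a basis of $R(\Lambda^kU)$. They are the same for both products, because $\xi(\Lambda^kU)=k\,\xi(U)$. So we may take the $x_{ij}$ as generators. We claim that
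\begin{equation}\label{rel}
x_{ij}\circ x_{kl}+x_{kj}\circ x_{il}=0\qquad\mbox{for all }i,j,k,l.
\end{equation}
Fix $j$ and $l$. Pairing the left-hand side with an irreducible submodule $W\subset R_m$ gives an antiinvariant trilinear form on $U\otimes U\otimes W$, symmetric in the first two arguments. Suppose it is nonzero. Then the triple is additive, and $W$ is nontrivial since $d\ge3$. By Proposition \ref{class} we have $W\cong\Lambda^{d-2}U$, and the form is proportional to the exterior product. That form is skew in the first two arguments, a contradiction.

By (\ref{rel}), every nonzero monomial of degree $k$ in the $x_{ij}$ is proportional to a $k\times k$ minor, and
$$
\Big(\sum Z_{ij}x_{ij}\Big)^d=\det(Z_{ij})\det(x_{ij}).
$$
Since $\det(x_{ij})$ spans $R(\eps)$, this family contributes a nonzero multiple of $\det(Z_{ij})$. The constant is removed by rescaling.

{\it The second family.} Let $R^{(i)}$ be the sum of the components $R(U)$ over all irreducible representations $U$ of $G_i$, including the trivial one. It is a subalgebra. By Lemma \ref{prod}(b), multiplication identifies $R^{(1)}\otimes R^{(2)}$ with the sum of all components factoring through $G_1\times G_2$. The two products agree on such pairs, since $\xi(U\otimes W)=\xi(U)+\xi(W)$ here. The restriction of $\theta$ is $\theta_1\otimes\theta_2$, where $\theta_i$ is a coordinate on the sign component of $G_i$. The pairing on $R^{(1)}\otimes R^{(2)}$ is non-degenerate, so each $\theta_i$ gives a non-degenerate pairing on $R^{(i)}$.

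If $\theta_i(a\circ b\circ c)\ne0$, then the three types form an additive triple for $G_i$. Lemma \ref{prod}(a) applies to the reflection representations of $G_i$, viewed as representations of $G$. Since $G_i$ has one class of reflections, the part of the proof already given applies to $R^{(i)}$ and yields the polynomial $F_{G_i}$. The tensor product therefore contributes $F_{G_1}F_{G_2}$.
\end{proof}

To deduce Corollary \ref{gens}, note that the multiplication rules just found make the chosen generators of $R_m$ independent modulo products. It remains to see that the $n$ basic invariants are independent modulo $(Q_m^+)^2$. Their degrees are at most the Coxeter number $2N/n\le N$. By (\ref{low}), a product of two quasiinvariants of nontrivial types has degree at least $2(N-1)>N$. So in degrees up to $N$ the invariant part of $(Q_m^+)^2$ is spanned by products of invariants of positive degree, and the corollary follows.

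\section{Quasiinvariants of large symmetric groups}

Now let $m\ge1$ and let $G=S_n$ act on $E=\C^n$, with basis $e_j$ and coordinates $x_j$. This adds a linear invariant and does not change $R_m$. For the irreducible module $S^\lambda$ we have $\xi(\lambda)=\binom n2-c(\lambda)$. By the results quoted in Section 2, its graded multiplicity in $Q_m$ is
\begin{equation}\label{hook}
t^{m\xi(\lambda)}s_\lambda(1,t,t^2,\ldots)=\frac{t^{\,m\xi(\lambda)+b(\lambda)}}{\prod_h(1-t^h)},\qquad b(\lambda)=\sum_i(i-1)\lambda_i,
\end{equation}
where $h$ runs over the hook lengths of $\lambda$.

Quasiinvariance is preserved by a simultaneous shift of the variables. Hence a quasiinvariant of type $\lambda$ vanishes to order at least $m\xi(\lambda)+b(\lambda)$ where all its variables coincide. For $\lambda=(2,1)$, $(2,2)$, $(2,1,1)$ these orders are
\begin{equation}\label{orders}
3m+1,\qquad 6m+2,\qquad 8m+3.
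\end{equation}

We call $n-\lambda_1$ the {\it depth} of $\lambda$. For $n\ge2k$ put
$$
\gamma_k=(e_1-e_2)\otimes(e_3-e_4)\otimes\ldots\otimes(e_{2k-1}-e_{2k})\in E^{\otimes k}.
$$

\begin{lemma}\label{tensors}
All constituents of $E^{\otimes k}$ have depth at most $k$. The sum $T_k$ of those of depth $k$ is generated by $\gamma_k$ as an $S_n$-module, and as a module over $S_n\times S_k$ it is $\bigoplus_{|\mu|=k}S^{\mu[n]}\otimes S^\mu$.
\end{lemma}

\begin{proof}
The bound and the decomposition follow from Pieri's rule, after sorting the basis tensors by the pattern of equal indices. By Young's rule, $S^\lambda$ contains a nonzero vector which is odd under each of $(1\,2),\ldots,(2k-1\ 2k)$ exactly when its depth is at least $k$. In particular $\gamma_k\in T_k$. A basis tensor occurring in such a vector of $E^{\otimes k}$ contains one index from each pair. So these vectors are spanned by the tensors obtained from $\gamma_k$ by permuting the factors, and those lie in the $S_n$-orbit of $\gamma_k$. Every irreducible submodule of $T_k$ therefore meets the module generated by $\gamma_k$.
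\end{proof}

Thus $T_{k+l}$ is the part of depth $k+l$ in $T_k\otimes T_l$. Equivariant maps $\phi:T_k\to R_m$ and $\psi:T_l\to R_m$ therefore have a product $\phi\psi:T_{k+l}\to R_m$, and the same holds for maps into $Q_m$.

For a finite set $I$, let $\cA_I$ be the space of rational functions $g$ of the variables $u_i$, $i\in I$, such that
\begin{itemize}
\item $g\prod_{i<j}(u_i-u_j)^{2m}$ is a polynomial;
\item $g-s_{ij}g$ has no pole along $u_i=u_j$, for every transposition $s_{ij}$.
\end{itemize}
For disjoint sets we have $\cA_I\cA_J\subset\cA_{I\sqcup J}$. The space $\cA_k=\cA_{\{1,\ldots,k\}}$ consists of the $m$-quasiinvariants of $S_k$ divided by $\prod_{i<j}(u_i-u_j)^{2m}$. By (\ref{hook}), the graded multiplicity of $S^\mu$ in $\cA_k$ is
\begin{equation}\label{charA}
t^{-m\left(\binom k2+c(\mu)\right)}s_\mu(1,t,t^2,\ldots).
\end{equation}

\begin{proposition}\label{symbol}
Fix $k$ and $d$. For all sufficiently large $n$ there is an $S_k$-equivariant isomorphism $\sigma$ from the part of degree $k(mn+1)+d$ of $\Hom_{S_n}(T_k,R_m)$ onto the part of degree $d$ of $\cA_k$. These isomorphisms satisfy
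$$
\sigma(\phi\psi)(u_1,\ldots,u_{k+l})=\sigma(\phi)(u_1,\ldots,u_k)\,\sigma(\psi)(u_{k+1},\ldots,u_{k+l}).
$$
\end{proposition}

\begin{proof}
We first work with $Q_m$. An equivariant map $\phi:T_k\to Q_m$ of degree $k(mn+1)+d$ is determined by the polynomial $f=\phi(\gamma_k)$. Put $x_{2i-1}=u_i+z_i$ and $x_{2i}=u_i-z_i$ for $i\le k$, and denote the remaining $n-2k$ variables by $y_j$. Then $f$ is symmetric in the $y_j$. It is odd in each $z_i$, and hence divisible by $z_i^{2m+1}$. Define a rational function $g(u,y)$, homogeneous of degree $d$, by
\begin{equation}\label{defg}
\frac{f}{\prod_iz_i^{2m+1}}\bigg|_{z=0}=g\cdot\prod_{i=1}^k\ \prod_{j\ne2i-1,\,2i}(u_i-x_j)^m\bigg|_{z=0}.
\end{equation}
The product on the right equals $\prod_{i,j}(u_i-y_j)^m\prod_{i<l}(u_i-u_l)^{4m}$.

{\it Step 1.} Let $\prod z_i^{2m_i+1}$ be minimal, with respect to divisibility, among the monomials in $z$ occurring in $f$. We claim that its coefficient is divisible by $\prod_{i,j}(u_i-y_j)^{m_i}$.

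Fix $i$ and $j$. Regard the coefficient of $\prod_{l\ne i}z_l^{2m_l+1}$ in $f$ as a polynomial $\tilde f(a,b,c)$ in $(a,b,c)=(x_{2i-1},x_{2i},y_j)$. It is skew in $a,b$, and by minimality it is divisible by $(a-b)^{2m_i+1}$. The form of $\gamma_k$ gives
$$
\tilde f(a,b,c)+\tilde f(b,c,a)+\tilde f(c,a,b)=0.
$$
Hence $\tilde f(a,b,c)-\tilde f(a,c,b)=-\tilde f(b,c,a)$ is divisible by $(b-c)^{2m_i+1}$, and likewise for the third transposition. So $\tilde f$ is an $m_i$-quasiinvariant of $S_3$ of type $(2,1)$. By (\ref{orders}) it vanishes to order at least $3m_i+1$ on $a=b=c$, which proves the claim.

It follows that $g$ is polynomial in $y$. If $g=0$ but $f\ne0$, then a minimal monomial has $\sum m_i\ge km+1$, so $\deg f\ge(km+1)(n-2k)$. For large $n$ this exceeds $k(mn+1)+d$. Thus $\phi\mapsto g$ is injective.

{\it Step 2.} Let $f'$ be obtained from $f$ by exchanging the $i$-th and the $l$-th pairs of variables. Under the group $S_4$ permuting these four variables, $f+f'$ has type $(2,2)$ and $f-f'$ has type $(2,1,1)$, by Lemma \ref{tensors} with $n=4$ and $k=2$. By (\ref{orders}), the left-hand sides of (\ref{defg}) for $f+f'$ and $f-f'$ are divisible by $(u_i-u_l)^{2m}$ and $(u_i-u_l)^{4m+1}$ respectively. So along $u_i=u_l$ the function $g$ has a pole of order at most $2m$, and $g-s_{il}g$ has none. Therefore $g$ is a symmetric polynomial in $y$ with coefficients in $\cA_k$.

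Its degree in $y$ is at most $d+mk(k-1)$. For large $n$ it is thus uniquely a polynomial, with coefficients in $\cA_k$, in the power sums
$$
\pi_r=\sum_jx_j^r\Big|_{z=0}=2\sum_iu_i^r+\sum_jy_j^r.
$$
We obtain an $S_k$-equivariant injection $\phi\mapsto g$ into the part of degree $d$ of $\cA_k[\pi_1,\pi_2,\ldots]$.

{\it Step 3.} We have $\xi(\mu[n])=kn-\binom k2-c(\mu)$. The hook formula shows that, coefficientwise,
$$
s_{\mu[n]}(1,t,\ldots)\longrightarrow t^ks_\mu(1,t,\ldots)\prod_{r\ge1}(1-t^r)^{-1}\qquad(n\to\infty).
$$
By (\ref{hook}), (\ref{charA}) and Lemma \ref{tensors}, the source and the target of our injection have the same dimension for large $n$. So it is bijective. Both sides vanish for $d<-mk(k-1)$, so for large $n$ the same holds simultaneously in all smaller degrees.

These bijections commute with multiplication by the power sums. Dividing by the multiples of the power sums gives $\sigma$. Finally, $(\phi\psi)(\gamma_{k+l})$ is the product of $\phi(\gamma_k)$ and of $\psi(\gamma_l)$ moved to the next $l$ pairs of variables. Both sides of (\ref{defg}) factor accordingly, which proves the product formula.
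\end{proof}

It remains to count the indecomposable rational functions. Let $\cA_I^\ell$ be the span of the products $\prod_Bg_B$ with $g_B\in\cA_B$, taken over the partitions of $I$ into at least $\ell$ nonempty blocks $B$. Choose a graded $S_k$-stable complement $\cP_k$ to $\cA_k^2$ in $\cA_k$, and transport it to $\cP_I$ for every set $I$ of size $k$.

The following result is an analogue of Efimov's theorem on cohomological Hall algebras \cite{E}. Its proof is a Hopf algebra argument, in the spirit of the approach of Dotsenko and Mozgovoy \cite{DM}.

\begin{proposition}\label{free}
Multiplication gives an isomorphism
$$
\bigoplus_\beta\ \bigotimes_{B\in\beta}\cP_B\longrightarrow\cA_I^\ell/\cA_I^{\ell+1},
$$
where $\beta$ runs over the partitions of $I$ into $\ell$ blocks.
\end{proposition}

\begin{proof}
Surjectivity and the case $\ell=1$ are clear. We prove injectivity for $\ell\ge2$ by induction on $|I|$.

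Split $I$ into nonempty sets $J$ and $K$. For $g\in\cA_I$, replace $u_j$ by $u_j+v$ for all $j\in J$ and expand at $v=\infty$. The expansion commutes with the transpositions inside $J$ and inside $K$. It does not increase the orders of the poles along the corresponding diagonals, and its coefficients have no other poles. So all coefficients lie in $\cA_J\otimes\cA_K$. Let $\Delta(g)$ be the coefficient of $v^0$.

Give $\cA_J\otimes\cA_K$ the tensor product filtration. The expansion is multiplicative, so $\Delta$ sends a product over $r$ blocks into the $r$-th term of this filtration. If some block meets both $J$ and $K$, the image lies in the $(r+1)$-st term. If no block does, the expansion is a polynomial in $v$, and $\Delta$ returns the product itself.

Suppose now that $\sum_\beta r_\beta$, with $r_\beta\in\bigotimes_{B\in\beta}\cP_B$, is mapped into $\cA_I^{\ell+1}$. Applying $\Delta$, we see that the sum of those $r_\beta$ for which $\beta$ refines $\{J,K\}$ vanishes in the $\ell$-th graded piece of $\cA_J\otimes\cA_K$. By induction all these $r_\beta$ are zero. Since $\ell\ge2$, every $\beta$ refines some splitting.
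\end{proof}

By (\ref{charA}), the left-hand side of (\ref{pleth}) is the graded Frobenius character of $\bigoplus_k\cA_k$. By Proposition \ref{free} it is the plethystic exponential of the character of $\bigoplus_{k\ge1}\cP_k$. Hence $g_\mu(t)$ is the graded multiplicity of $S^\mu$ in $\cA_k/\cA_k^2$.

We can now prove Theorem \ref{stable}. In nontrivial types the spaces of generators of $Q_m$ and $R_m$ coincide. Suppose that a product of elements of $R_m$ of nontrivial types $\lambda',\lambda''$, with depths $k',k''$, has a nonzero component of depth $k$ and degree $k(mn+1)+d$. By (\ref{hook}),
\begin{equation}\label{bound}
\xi(\lambda')+\xi(\lambda'')\le kn+(k+d)/m.
\end{equation}
Every partition of $n$ satisfies $c(\lambda)\le n(\lambda_1-1)/2$, that is, $\xi(\lambda)\ge n(n-\lambda_1)/2$. So $k'$ and $k''$ are bounded independently of $n$. The left-hand side of (\ref{bound}) is then $(k'+k'')n+O(1)$, and $k'+k''\le k$ for large $n$. Lemma \ref{tensors} gives the opposite inequality. Therefore $k'+k''=k$. By (\ref{hook}) again, the degrees of the factors differ from $k'(mn+1)$ and $k''(mn+1)$ by bounded amounts, so Proposition \ref{symbol} applies to both.

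By Lemma \ref{tensors}, $\Hom_{S_n}(T_k,T_{k'}\otimes T_{k''})=\C S_k$. So in the given degree, the maps $T_k\to R_m$ with decomposable image are spanned by the $S_k$-translates of the products $\phi\psi$ with $k'+k''=k$ and $k',k''>0$. Under $\sigma$ they form exactly the part of degree $d$ of $\cA_k^2$. Taking the $S^\mu$-component of the quotient completes the proof of Theorem \ref{stable}.

For example,
$$
g_{(1)}=\frac1{1-t},\qquad g_{(1,1)}=0,\qquad g_{(2)}=\frac{t^{-2}+t^{-4}+\ldots+t^{-2m}}{1-t}.
$$

\section{Concluding remarks}

The question of Feigin and Veselov is not settled here for every pair $(G,m)$. For a given group, Theorem \ref{main}(a) leaves out finitely many constant multiplicities, and also the non-constant ones with a value below $N-2$. For these we know only the degeneration in Theorem \ref{main}(b) and, for symmetric groups, the range covered by Proposition \ref{symbol}.

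We have not tried to optimise the bound $N-2$, but some bound growing with the rank is necessary in Lemma \ref{same}. Indeed, the product $1\cdot1$ is a nonzero symmetric element of $\cA_2$. So for fixed $m\ge1$ and large $n$, a product of two elements of type $(n-1,1)$ can have a nonzero component of type $(n-2,2)$, which is impossible for the product $\circ$.

For Weyl groups, Theorem \ref{main}(a) computes the even complex cohomology rings of the quasi-flag manifolds of \cite{BLR} with large multiplicities. They are connected sums of Poincar\'e duality algebras, and the quadratic term of $F_G$ corresponds to products of pairs of spheres. It would be interesting to find a geometric meaning for the determinantal summands.

\end{document}
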